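# Counting distinct points separates samplable PAC from standard PAC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc, Koch, Lange, Strassle, and Tan (ITCS 2026) showed that a concept class of exponential VC dimension can be learnable in polynomial time under all samplable distributions. We give a short proof of their theorem. It tracks one quantity, the number of distinct points that a sample shares with a random set, and needs only the binomial theorem and the inequalities of Jensen and Markov.

The proof also improves the sample complexity under size-$s$ generators from $O((s\log s)/\varepsilon^2)$ to $O((s\log s)/\varepsilon)$. Small variations of it give an optimal bound and the computational separation relative to a random oracle.

## 1 Introduction

A PAC learner [Val84] has to cope with every distribution over its inputs. This is why VC dimension bounds its sample complexity from below [BEHW89, EHKV89]: the distribution may spread its mass over a shattered set, where the labels already seen say nothing about the others.

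**Samplable PAC.** In the model of Blum, Furst, Kearns, and Lipton [BFKL93], the inputs are generated by a small circuit, which may be unable to spread its mass in this way. Blanc, Koch, Lange, Strassle, and Tan [BKLST26] turned this observation into an exponential separation between the two models.

### 1.1 This work

**Statistical separation.** We give a simpler proof of their main theorem.

> **Theorem 1** (Theorem 1 of [BKLST26]; see Theorem 4 for the formal version). Some concept class of exponential VC dimension is learnable in samplable PAC with polynomially many samples and in polynomial time.

Theorem 4 covers the full parameter range of their formal statement, and saves a factor of $1/\varepsilon$ in both samples and time. Its complete proof is in Section 6 and relies only on the standard count of circuits in Section 5.

### 1.2 Extensions

The next two results reuse the argument. Theorem 1 depends on neither.

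**The optimal bound.** Changing the base of one exponential saves a further factor of $n$, the input length. No further saving is possible.

**Theorem 2** (See Theorem 5 for the formal version). *Among classes of VC dimension at least $2^{n/2}$, the least possible sample complexity under size-$s$ generators is $\Theta((s\log s)/(n\varepsilon))$.*

**Random oracle separation.** The argument also tolerates generators that query the random set. This gives a direct proof of another result of [BKLST26].

**Theorem 3** (See Theorem 6 for the formal version). *Relative to a random oracle, some class of polynomial-size circuits is learnable in polynomial time in samplable PAC but needs exponential time in standard PAC.*

## 2 Technical overview

We keep the concept class and the learner of [BKLST26]. For $H\subseteq\{0,1\}^n$, let $\mathcal A_H$ be the class of all Boolean functions that vanish outside $H$. The *memorizer* is the learner whose hypothesis accepts exactly the positive examples it has seen. The task is to find a large $H$ for which the memorizer succeeds.

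### 2.1 Counting distinct points

Given a distribution $\mathcal D$, let $\mathbf S_m$ be the **set** of points that appear in $m$ independent draws. Let $b(s)=\Theta(s\log s)$ be the number of bits used to describe a size-$s$ generator (Fact 5.1). The first lemma says that even a very long run of the generator finds only $O(b(s))$ points of $H$.

**Lemma 2.1** (Generators find few points). *For every $\delta\in[2^{-n},1]$ there is a set $H\subseteq\{0,1\}^n$ with $|H|\ge\delta2^n$ such that, for every $s\ge n$, every size-$s$ distribution, and every $m\le b(s)/(2\delta)$,*
$$\mathbb E\,|\mathbf S_m\cap H|\le 4b(s).$$

The proof uses the fact that $2^{|S\cap H|}$ counts the subsets of $S$ that lie inside $H$. For a random $H$, the binomial theorem bounds its expectation.

### 2.2 The connection to PAC learning

The memorizer can be wrong on a fresh draw only if that draw is a new point of $H$. New points become less likely as the sample grows. So if few are found in total, the chance of finding one more is small.

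**Lemma 2.2** (Few points found, little mass missed). *For every set $H$, distribution $\mathcal D$, and $m\ge1$,*
$$\mathbb E\,\mathcal D(H\setminus\mathbf S_m)\le\frac{\mathbb E\,|\mathbf S_m\cap H|}{m}.$$

Together, the lemmas bound the memorizer's expected error by $4b(s)/m$.

## 3 Related work

**The original proof.** The only earlier proof of Theorem 1 that we know of is that of [BKLST26]. It passes through *$(\varepsilon,k)$-evasive* sets, to which each small generator gives mass below $\varepsilon$ once $k$ points are set aside. It has four steps:

1. Split a distribution into heavy and light points, and apply a Chernoff bound to the light mass in a random $H$.
2. Discretize $\varepsilon$, and take a union bound over circuits and accuracy scales.
3. Apply a second Chernoff bound to show that $H$ is also large.
4. Analyze the memorizer by a second heavy–light split, maximizing the contribution of each heavy point.

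We retain the random set and the count of circuits. Our proof needs no notion of evasiveness and no Chernoff bound, and it never examines the masses of individual points. The accuracy $\varepsilon$ plays no part in choosing $H$, so there is nothing to discretize. Steps 1 and 4 each cost a factor of $1/\varepsilon$, which we pay only once.

The ideas closest to ours appear elsewhere in [BKLST26]. Their online separation bounds the number of distinct positive examples that a deterministic adversary can produce, using the probability that a fixed set lies inside $H$. Their random oracle argument also counts distinct points, as a way of establishing evasiveness. Our observation is that the expected count is easy to bound for randomized generators, and that it controls the PAC error directly.

**Sets that are hard to hit.** Goldreich and Krawczyk [GK92] constructed pseudorandom distributions whose support is hard for efficient algorithms to hit. The principle that a nonuniform adversary cannot find many more solutions than it can store underlies the keyless multi-collision resistance of Bitansky, Kalai, and Paneth [BKP18].

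**Mistake bounds and missing mass.** Lemma 2.2 is a standard argument. It is a simple case of online-to-batch conversion [Lit89], and a relative of Good's estimate of the missing mass [Goo53]. Weighting objects by their description length, as we do in Lemma 2.1, is familiar from Occam-style bounds.

**Samplable processes.** Voitovych, Shetty, Golowich, and Rakhlin [VSGR26] use samplability to dispense with independence when learning classes of bounded VC dimension. Here the examples are independent and the VC dimension is exponential.

## 4 Discussion and future work

The proof of Theorem 1 uses nothing about circuits except their number. It therefore applies to any family of distributions with short descriptions, however slowly they are sampled.

Blanc et al. ask for a characterization of sample complexity in samplable PAC. Theorem 2 determines how small it can be for a class of large VC dimension, but does not determine it for a given class. We also do not address their conjecture that explicit evasive sets exist without an oracle, or the separation they derive from that conjecture.

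## 5 Preliminaries

**Notation.** Throughout, $n\ge2$ and logarithms are base 2. Random variables are in boldface, and $\mathcal D(A)$ is the mass that $\mathcal D$ gives to $A$. For independent $\mathbf x_1,\mathbf x_2,\ldots\sim\mathcal D$, we put $\mathbf S_m=\{\mathbf x_1,\dots,\mathbf x_m\}$ and $\mathbf S_0=\emptyset$.

**Learning.** An algorithm *learns $\mathcal C$ to error $\varepsilon$ under $\mathcal D$* if the following holds for every $f\in\mathcal C$. Given examples $(\mathbf x_i,f(\mathbf x_i))$, with probability at least $2/3$ it outputs a hypothesis $h$ with $\Pr_{\mathbf x\sim\mathcal D}[h(\mathbf x)\ne f(\mathbf x)]\le\varepsilon$.

**Circuits.** Circuits have AND, OR, and NOT gates of fan-in at most two. A distribution on $\{0,1\}^n$ is *size-$s$* if it is the output distribution of a circuit with at most $s$ gates on uniformly random input bits.

**Fact 5.1.** *There is an absolute integer constant $c\ge2$ such that, for $s\ge n$, the number of size-$s$ distributions is at most $2^{b(s)}$, where $b(s):=cs\lceil\log s\rceil$.*

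Indeed, the gates and outputs read at most $2s+n\le3s$ input bits, and the other inputs can be deleted. Each gate and each output is then specified by $O(\log s)$ bits.

## 6 Proof of Theorem 1

**Theorem 4** (Formal version of Theorem 1). *For every $\delta\in[2^{-n},1]$ there is a concept class $\mathcal C$ over $\{0,1\}^n$ with the following properties.*

*(i) $\mathrm{VCdim}(\mathcal C)\ge\delta2^n$.*

*(ii) For all $s\ge n$ and $4\delta\le\varepsilon\le1$, the memorizer learns $\mathcal C$ to error $O(\varepsilon)$ under every size-$s$ distribution, with $O((s\log s)/\varepsilon)$ samples and in time $O(n(s\log s)/\varepsilon)$.*

Theorem 1 is the case $\delta=2^{-n/2}$.

### 6.1 Proof of Lemma 2.1

Let $\mathbf H$ be a uniformly random subset of $\{0,1\}^n$ of size $\lceil\delta2^n\rceil$. A given point lies in $\mathbf H$ with probability at most $2\delta$, and conditioning on other points lying in $\mathbf H$ cannot raise this probability. Hence, for every fixed set $S$,
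$$\mathbb E_{\mathbf H}\,2^{|S\cap\mathbf H|}=\sum_{T\subseteq S}\Pr[T\subseteq\mathbf H]\le\sum_{T\subseteq S}(2\delta)^{|T|}=(1+2\delta)^{|S|}\le e^{2\delta|S|}.\tag{1}$$

Let $M(s)=\lfloor b(s)/(2\delta)\rfloor$, and define
$$\Phi(H)=\sum_{s\ge n}\ \sum_{\text{size-}s\ \mathcal D}16^{-b(s)}\;\mathbb E_{\mathcal D}\,2^{|\mathbf S_{M(s)}\cap H|},$$
where $\mathbb E_{\mathcal D}$ is over the draws from $\mathcal D$. The numbers $b(s)$ are distinct integers, each at least $n$. So Fact 5.1 and (1) give
$$\mathbb E_{\mathbf H}\,\Phi(\mathbf H)\le\sum_{s\ge n}2^{b(s)}\,16^{-b(s)}\,e^{b(s)}\le\sum_{s\ge n}2^{-b(s)}\le2^{1-n}.\tag{2}$$

Fix an outcome $H$ with $\Phi(H)\le1$. Every term of $\Phi(H)$ is then at most 1. By Jensen's inequality, every size-$s$ distribution and every $m\le M(s)$ satisfy
$$\mathbb E\,|\mathbf S_m\cap H|\le\mathbb E\,|\mathbf S_{M(s)}\cap H|\le\log\mathbb E\,2^{|\mathbf S_{M(s)}\cap H|}\le4b(s).\qquad\blacksquare$$

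### 6.2 Proof of Lemma 2.2

Count each point of $\mathbf S_m\cap H$ at its first appearance. Since $\mathbf x_i$ is independent of $\mathbf S_{i-1}$, and $\mathbf S_{i-1}\subseteq\mathbf S_m$,
$$\mathbb E\,|\mathbf S_m\cap H|=\sum_{i=1}^m\Pr[\mathbf x_i\in H\setminus\mathbf S_{i-1}]=\sum_{i=1}^m\mathbb E\,\mathcal D(H\setminus\mathbf S_{i-1})\ge m\,\mathbb E\,\mathcal D(H\setminus\mathbf S_m).\qquad\blacksquare$$

### 6.3 Proof of Theorem 4

Take $H$ from Lemma 2.1 and let $\mathcal C=\mathcal A_H$.

**Proof of (i).** The class $\mathcal A_H$ shatters $H$, and $|H|\ge\delta2^n$.

**Proof of (ii).** Draw $m=\lceil b(s)/\varepsilon\rceil$ examples. The memorizer writes the positive ones as the terms of a DNF, in time $O(nm)$. This hypothesis is correct outside $H\setminus\mathbf S_m$. Since $m\le2b(s)/\varepsilon\le b(s)/(2\delta)$, Lemmas 2.1 and 2.2 bound its expected error by $4b(s)/m\le4\varepsilon$. By Markov's inequality, its error is at most $12\varepsilon$ with probability at least $2/3$. $\blacksquare$

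## 7 Proof of Theorem 2

**Theorem 5** (Formal version of Theorem 2). *There is a constant $C$ such that the following holds for all large $n$. Consider learning to error $\varepsilon$ under size-$s$ distributions, where $Cn\le s\le2^{n/2}$ and $2^{-n/4}\le\varepsilon\le1/16$.*

*(i) A single class of VC dimension at least $2^{n/2}$ is learnable with $O((s\log s)/(n\varepsilon))$ samples for all such $s$ and $\varepsilon$.*

*(ii) Every class of VC dimension at least $2^{n/2}$ requires $\Omega((s\log s)/(n\varepsilon))$ samples.*

**Proof of (i).** Let $\delta=2^{-n/2}$ and $\lambda=2^{n/4}$. Weighting each $T$ in (1) by $\lambda^{|T|}$ gives
$$\mathbb E_{\mathbf H}(1+\lambda)^{|S\cap\mathbf H|}=\sum_{T\subseteq S}\lambda^{|T|}\Pr[T\subseteq\mathbf H]\le e^{2\delta\lambda|S|}.$$
In the definition of $\Phi$, replace the base 2 by $1+\lambda$ and take $M(s)=\lfloor b(s)/(2\delta\lambda)\rfloor$. Then (2) still holds. The resulting $H$ satisfies
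$$\mathbb E\,|\mathbf S_m\cap H|\le\frac{4b(s)}{\log(1+\lambda)}\le\frac{16b(s)}n\qquad\text{for all }m\le 2^{n/4}\,b(s)/2.$$
For $n\ge98$ we may take $m=\lceil48b(s)/(n\varepsilon)\rceil$. By Lemma 2.2, the memorizer has expected error at most $\varepsilon/3$ on $\mathcal A_H$. Markov's inequality finishes the proof.

**Proof of (ii).** We generate the hard distribution of [EHKV89] using Shannon's construction of circuits for truth tables [Sha49]. Choose integers $a,t,j$ with
$$\frac{s}{2Cn}<2^a\le\frac{s}{Cn},\qquad\frac{\log s}4<2^t\le\frac{\log s}2,\qquad8\varepsilon\le\eta:=2^{-j}<16\varepsilon.$$
Then $k:=2^{a+t}$ is $\Theta((s\log s)/n)$ and is less than $2^{n/2}$. So the class shatters some $k+1$ points $z_0,\dots,z_k$. Let $\mathcal D$ give mass $1-\eta$ to $z_0$ and mass $\eta/k$ to each other $z_i$.

To generate $\mathcal D$, index $z_1,\dots,z_k$ by a random pair $(u,v)\in\{0,1\}^a\times\{0,1\}^t$.

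- Compute all $2^{2^t}\le\sqrt s$ Boolean functions of $v$ as DNFs. This takes $o(s)$ gates.
- For each of the $n$ output bits, use $u$ to select the appropriate function of $v$. This takes $O(n2^a)$ gates.
- Replace the result by $z_0$ unless $j$ further random bits are all 1. This takes $O(n)$ gates.

The total is $O(s/C)+o(s)$, which is at most $s$ for large $C$ and $n$.

Now choose a target whose labels on $z_0,\dots,z_k$ are uniformly random, and suppose a learner takes at most $k/(10\eta)$ samples. Each of $z_1,\dots,z_k$ is unseen with probability at least $0.9$, so the learner mislabels at least a $0.45$ fraction of them in expectation. But a hypothesis of error at most $\varepsilon$ mislabels at most a $1/8$ fraction. For a successful learner, the expected fraction would thus be at most $\frac23\cdot\frac18+\frac13<0.45$. Hence more than $k/(10\eta)=\Omega((s\log s)/(n\varepsilon))$ samples are needed. $\blacksquare$

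## 8 Proof of Theorem 3

The size of an oracle circuit counts both gates and wires. After enlarging $c$, the count in Fact 5.1 therefore also bounds the number of size-$s$ oracle generators. Learners are randomized oracle Turing machines, and their hypotheses may be oracle circuits.

**Theorem 6** (Formal version of Theorem 3). *With probability 1 over a random oracle $\mathcal O$, there are classes $\mathcal C_n$ and sets $H_n\subseteq\{0,1\}^n$ with the following properties.*

*(i) Every concept in $\mathcal C_n$ has an oracle circuit of size $O(n^2)$.*

*(ii) For all large $n$, all $s\ge n$, and all $\varepsilon\in(0,1]$, the memorizer learns $\mathcal C_n$ to error $\varepsilon$ under every size-$s$ oracle generator in time $\mathrm{poly}(s/\varepsilon)$.*

*(iii) Every learner running in time $2^{n/4}$ fails, for all large $n$, to learn $\mathcal C_n$ to error $1/4$ under the uniform distribution on $H_n$.*

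**The concept class.** As in [BKLST26], membership in $H_n$ is an AND of oracle bits. Let $\ell=\lceil n/2\rceil$ and $p=2^{-\ell}$. The *block* of $x\in\{0,1\}^n$ consists of the bits $\mathcal O(0,x,i)$ for $1\le i\le\ell$. Let $H=H_n$ contain those $x$ whose block is all ones. Let $\mathcal C_n$ consist of the functions
$$f_\kappa(x)=\mathbb 1[x\in H]\wedge\mathcal O(1,\kappa,x),\qquad\kappa\in\{0,1\}^n.$$
Part (i) is immediate.

**Easiness in samplable PAC.** Run a size-$s$ oracle generator $m$ times. Reveal the whole block of $x$ the first time the generator queries that block or outputs $x$. At most $m(s+1)$ blocks are revealed, and each is all ones with probability $p$ conditioned on the past.

Let $\mathbf Z$ count the all-ones blocks revealed. Each reveal multiplies $2^{\mathbf Z}$ by a factor of conditional mean $1+p$. So in place of (1) we have
$$\mathbb E\,2^{|\mathbf S_m\cap\mathbf H|}\le\mathbb E\,2^{\mathbf Z}\le(1+p)^{m(s+1)}\le e^{pm(s+1)},$$
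where the expectations are over the oracle and the seeds.

Define $\Phi$ as before, now summing over oracle generators and taking $M(s)=\lfloor b(s)/(p(s+1))\rfloor$. The calculation (2) and Markov's inequality give $\Pr_{\mathcal O}[\Phi>1]\le2^{1-n}$. By the Borel–Cantelli lemma, almost surely $\Phi\le1$ for all large $n$. In that case $\mathbb E\,|\mathbf S_m\cap H|\le4b(s)$ for every size-$s$ generator and every $m\le M(s)$.

If $\lceil12b(s)/\varepsilon\rceil\le M(s)$, take $m=\lceil12b(s)/\varepsilon\rceil$. Otherwise $2^{n/2}\le1/p<13(s+1)/\varepsilon$, so we can take $m=\lceil3\cdot2^n/\varepsilon\rceil=\mathrm{poly}(s/\varepsilon)$ and use $|\mathbf S_m\cap H|\le2^n$. In both cases Lemma 2.2 bounds the expected error by $\varepsilon/3$, and Markov's inequality gives (ii).

**Hardness in standard PAC.** This is the standard argument that a keyed random oracle is pseudorandom. By Chebyshev's inequality, $|H|=\Theta(2^{n/2})$ except with probability $O(2^{-n/2})$. Condition on blocks for which this holds.

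Fix a learner running in time $2^{n/4}$. Choose $\kappa$ uniformly, run the learner on uniform examples from $H$ labeled by $f_\kappa$, and evaluate its hypothesis on all of $H$. The learner and its hypothesis make $O(2^{3n/4})$ queries in total.

Consider also an ideal experiment in which the labels come from an independent random function $\mathbf g:H\to\{0,1\}$. There the unseen labels are independent of the hypothesis. By Chebyshev's inequality, the error is at most $1/4$ with probability only $O(1/|H|)$. The ideal run is also independent of $\kappa$, so it queries an address $(1,\kappa,\cdot)$ with probability $O(2^{-n/4})$.

Overwriting $\mathcal O(1,\kappa,x)$ by $\mathbf g(x)$ for all $x\in H$ turns the ideal experiment into the real one. The run changes only if such an address is queried. Thus the real experiment yields error at most $1/4$ with probability $O(2^{-n/4})$.

By Markov's inequality, the oracles relative to which this machine learns $\mathcal C_n$ have measure $O(2^{-n/4})$. The Borel–Cantelli lemma and a countable union over machines give (iii). $\blacksquare$
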